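\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{parskip}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Fucik}{Fu\v{c}\'{\i}k}

\begin{document}
\title{The first \Fucik{} curve of the $p$-Laplacian on compact quantum graphs by direct minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Prajapati and Goel on the first nontrivial \Fucik{} curve of the $p$-Laplacian, $1<p<\infty$, on a compact quantum graph. We minimize over pairs of disjointly supported functions, and obtain a solution from a minimizing pair by translating one segment in one fixed direction. This requires no mountain pass theorem, deformation lemma, Ekeland principle or Palais--Smale condition, and it treats Dirichlet--Kirchhoff and Neumann--Kirchhoff conditions together. The same argument gives the one-sided slopes at every point of the curve, for all $p$ and with no simplicity assumption, which answers two questions of those authors. We also give a short proof of their nonresonance theorem for a half-strip.
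\end{abstract}

\section{Introduction}

A quantum graph is a network of intervals carrying a differential operator, with coupling conditions at the vertices \cite{BK}. The first eigenvalue of the $p$-Laplacian on such a network was studied by Del Pezzo and Rossi \cite{DR}.

The \Fucik{} spectrum \cite{Fu,Da} is the analogue of the set of eigenvalues when the positive and negative parts of the unknown have different coefficients. For the $p$-Laplacian on a domain, its first nontrivial curve was found by Cuesta, de Figueiredo and Gossez \cite{CFG} as a family of mountain pass levels. For the Neumann problem see \cite{FG,ACG}. Prajapati and Goel \cite{PG} recently carried this construction over to quantum graphs. The purpose of the present paper is to obtain their results by a more elementary route.

Let $1<p<\infty$, let $\Gamma$ be a compact connected metric graph, and let $V_D$ be a set of vertices, possibly empty, such that
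\begin{equation}\label{H}\tag{H}
\Gamma\setminus V_D\ \text{ is connected.}
\end{equation}
With $w^\pm=\max\{\pm w,0\}$ and outgoing derivatives at the vertices, the problem is
\begin{equation}\label{P}
\begin{cases}
-(|w'|^{p-2}w')'=\lambda^+(w^+)^{p-1}-\lambda^-(w^-)^{p-1}&\text{on each edge},\\
w=0&\text{on }V_D,\\
\sum_{e\ni x}|w_e'(x)|^{p-2}w_e'(x)=0&\text{at each vertex }x\notin V_D.
\end{cases}
\end{equation}
It is understood weakly in $X=\{w\in W^{1,p}(\Gamma):w=0\text{ on }V_D\}$. The \Fucik{} spectrum $\Sigma$ consists of the pairs $(\lambda^+,\lambda^-)$ for which \eqref{P} has a nonzero solution. Replacing $w$ by $-w$ shows that $\Sigma$ is symmetric about the diagonal. The eigenvalues are the numbers $\lambda$ with $(\lambda,\lambda)\in\Sigma$. Put
\[
R(w)=\frac{\int_\Gamma|w'|^p\,dx}{\int_\Gamma|w|^p\,dx},\qquad \lambda_1=\min_{X\setminus\{0\}}R,\qquad \mathcal S=\{w\in X:\|w\|_p=1\}.
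\]
Fix a nonnegative minimizer $\phi_1\in\mathcal S$ of $R$. (It is unique, but we shall not need this.) Let $\lambda_2$ be the infimum of the eigenvalues above $\lambda_1$. A point of $\Sigma$ is \emph{nontrivial} if neither coordinate equals $\lambda_1$.

For $b\ge0$, the mountain pass level of \cite{CFG,PG} is
\begin{equation}\label{alpha}
\alpha(b)=\inf_{P\in\mathbb P}\ \max_{w\in P[-1,1]}I_b(w),\qquad I_b(w)=\int_\Gamma|w'|^p\,dx-b\int_\Gamma(w^+)^p\,dx,
\end{equation}
where $\mathbb P$ is the set of continuous paths $P:[-1,1]\to\mathcal S$ with $P(\pm1)=\pm\phi_1$. Finally, let
\begin{equation}\label{Lambda}
\Lambda=\inf\{R(z):z\in X\setminus\{0\},\ z\text{ has a zero in }\Gamma\}.
\end{equation}
If $V_D\ne\emptyset$, every element of $X$ has a zero, so $\Lambda=\lambda_1$. If $V_D=\emptyset$, then $\lambda_1=0$ and $\Lambda$ is the number called $\bar\lambda$ in \cite{PG}. The main result is \cite[Theorem~1.1]{PG}.

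\begin{theorem}\label{T1}
Let $1<p<\infty$ and assume \eqref{H}.
\begin{enumerate}[label=(\roman*)]
\item For each $b\ge0$ we have $\alpha(b)>\lambda_1$ and $(b+\alpha(b),\alpha(b))\in\Sigma$, and every nontrivial point $(b+\omega,\omega)$ of $\Sigma$ satisfies $\omega\ge\alpha(b)$. In particular, $\alpha(0)=\lambda_2$.
\item On $[0,\infty)$ the function $\alpha$ is Lipschitz and strictly decreasing, and $b+\alpha(b)$ is strictly increasing. Thus
\[
\mathfrak C=\{(b+\alpha(b),\alpha(b)),\ (\alpha(b),b+\alpha(b)):b\ge0\}
\]
is a symmetric Lipschitz curve containing $(\lambda_2,\lambda_2)$.
\item We have $\alpha>\Lambda$ and $\lim_{b\to\infty}\alpha(b)=\Lambda$. If $V_D=\emptyset$, then $\Lambda$ is the largest number such that all nontrivial points of $\Sigma$ lie in $(\Lambda,\infty)^2$.
\end{enumerate}
\end{theorem}

Part \textit{(i)} is proved in Section~\ref{S3}, and parts \textit{(ii)} and \textit{(iii)} in Sections~\ref{S4} and~\ref{S5}.

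The second result gives the slopes of $\mathfrak C$. By Theorem~\ref{T1}, $\mathfrak C$ is the graph of a decreasing function $G$ on $(\Lambda,\infty)$. Let $K_b$ be the set of solutions $w\in\mathcal S$ of \eqref{P} at $(b+\alpha(b),\alpha(b))$, and put
\[
\mu(w)=\int_\Gamma(w^+)^p\,dx,\qquad m_b=\min_{K_b}\mu,\qquad M_b=\max_{K_b}\mu .
\]

\begin{theorem}\label{T2}
Let $1<p<\infty$ and assume \eqref{H}.
\begin{enumerate}[label=(\roman*)]
\item Each $K_b$ is nonempty and compact, $0<m_b\le M_b<1$, and
\[
\alpha'(b^+)=-M_b\quad(b\ge0),\qquad \alpha'(b^-)=-m_b\quad(b>0).
\]
\item We have $\frac12\le M_0<1$ and
\[
G'(\lambda_2^+)=-\frac{M_0}{1-M_0},\qquad G'(\lambda_2^-)=-\frac{1-M_0}{M_0}.
\]
The function $G$ is differentiable at $\lambda_2$ exactly when $\|w^+\|_p=\|w^-\|_p$ for all eigenfunctions $w$ of $\lambda_2$, and then $G'(\lambda_2)=-1$.
\end{enumerate}
\end{theorem}

If $K_0=\{\pm\phi_2\}$ and $r=\|\phi_2^+\|_p^p/\|\phi_2^-\|_p^p$, the two slopes are $-\max\{r,1/r\}$ and $-\min\{r,1/r\}$. That case and the case $p=2$ of part \textit{(ii)} make up \cite[Theorem~1.2]{PG}. For the Laplacian near a simple eigenvalue, see also \cite{GK,Ru}. In the remaining cases \cite{PG} gives bounds on the difference quotients of $\alpha$. Theorem~\ref{T2} answers the first and third questions at the end of \cite[Section~6]{PG}. We do not address the second one, which concerns a further branch of $\Sigma$.

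The third result is \cite[Theorem~1.3]{PG}. Let $f:\Gamma\times\R\to\R$ be a Carath\'eodory function that is essentially bounded on $\Gamma\times[-S,S]$ for every $S$, and let $F(x,s)=\int_0^sf(x,t)\,dt$.

\begin{theorem}\label{T3}
Let $V_D=\emptyset$, and let $\pi_\pm,\Pi_\pm,\theta_\pm,\Theta_\pm\in L^\infty(\Gamma)$ be nonnegative, with $\Pi_-,\Theta_-\le\Lambda$ a.e.\ and $\int_\Gamma\theta_\pm\,dx>0$. Suppose that, as $s\to\pm\infty$ and uniformly in $x$,
\[
\pi_\pm-o(1)\le\frac{f(x,s)}{|s|^{p-2}s}\le\Pi_\pm+o(1),\qquad
\theta_\pm-o(1)\le\frac{pF(x,s)}{|s|^p}\le\Theta_\pm+o(1).
\]
Then $-(|w'|^{p-2}w')'=f(x,w)$, with Kirchhoff conditions at all vertices, has a weak solution in $W^{1,p}(\Gamma)$.
\end{theorem}

In \cite{PG}, the level \eqref{alpha} is shown to be critical by a mountain pass theorem on a $C^1$ manifold. Its minimality is deduced from the isolatedness of the trivial lines and from Ekeland's principle on components of sublevel sets. Strict monotonicity comes from an enlargement of nodal domains. We start instead from
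\begin{equation}\label{c}
c(b)=\inf\Bigl\{\max\{R(u)-b,\ R(v)\}:\ u,v\in X\setminus\{0\},\ u,v\ge0,\ uv=0\Bigr\}.
\end{equation}
For this level minimality is immediate, and the work lies in showing that a minimizing pair produces a solution.

Formulas of this type are due to Conti, Terracini and Verzini \cite[Theorem~1.2]{CTV}, whose paper is the closest to ours. They treat the Laplacian on a domain, along lines through the origin, and indicate the extension to the $p$-Laplacian (see also \cite{Sa}). They reach the equation through auxiliary partition problems, differential inequalities on Nehari manifolds and a limit in an exponent. Molle and Passaseo \cite{MP} have a related minimum characterization, whose proof passes through regularized functionals; see also \cite{ACP}.

Our simplification is Proposition~\ref{solution}. Along the segment from $-v$ to $u$, the derivative of the energy is a nonnegative combination of two fixed linear forms. If it never vanishes, one direction therefore lowers the energy on the whole segment, as in the proof of Fritz John's multiplier rule. Connectedness then gives a better pair. No cut-off or approximation is needed, because the error at the ends of the segment is of order $\eps^p$ and the gain is of order $\eps$. The general device of perturbing the functions $su-tv$ and selecting one of them topologically comes from the Nehari method for nodal solutions \cite{LWW,BWW,CTV}. A related balancing of $R(w^+)$ and $R(w^-)$ is used in \cite{BG}.

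Paper organization: Section~\ref{S2} contains standard facts. Section~\ref{S3} constructs the curve and proves $c=\alpha$. Section~\ref{S4} establishes monotonicity and the asymptotics, and Section~\ref{S5} completes the case $V_D=\emptyset$. Sections~\ref{S6} and~\ref{S7} prove Theorems~\ref{T2} and~\ref{T3}. No result of \cite{PG} is used in the proofs.

\section{Preliminaries}\label{S2}

The space $W^{1,p}(\Gamma)$ consists of the continuous functions on $\Gamma$ that are $W^{1,p}$ on each edge, and $\|\cdot\|$ is its norm. We use the following facts, which hold edge by edge. A bounded sequence in $X$ has a subsequence converging weakly in $X$ and uniformly on $\Gamma$. If $w\in X$, then $w'=0$ a.e.\ on each level set of $w$, and $(w^+)'=w'\chi_{\{w>0\}}$. The maps $w\mapsto w^\pm$ are continuous on $X$ \cite{MM}, and hence so is the maximum of two functions. In particular, $\phi_1$ exists by the direct method, and every minimizer of $R$ is an eigenfunction of $\lambda_1$.

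For $b,\omega\ge0$ define the $C^1$ functional
\[
Q_{b,\omega}(w)=I_b(w)-\omega\|w\|_p^p=\int_\Gamma\bigl(|w'|^p-(b+\omega)(w^+)^p-\omega(w^-)^p\bigr)\,dx .
\]
Its critical points are the solutions of \eqref{P} at $(b+\omega,\omega)$. Write $Q=Q_{b,\omega}$. If $u,v\in X$ are nonnegative with $uv=0$, then $u'v'=0$ a.e., so that for $s,t\ge0$
\begin{equation}\label{split}
Q(su-tv)=s^pQ(u)+t^pQ(-v),\qquad Q'(su-tv)=s^{p-1}Q'(u)+t^{p-1}Q'(-v).
\end{equation}
If $t\mapsto w_t$ and $t\mapsto\varphi_t$ are continuous from $[-1,1]$ to $X$, then, as $\eps\to0^+$,
\begin{equation}\label{taylor}
Q(w_t+\eps\varphi_t)=Q(w_t)+\eps\,Q'(w_t)\varphi_t+o(\eps)\qquad\text{uniformly in }t,
\end{equation}
because $Q'(w_t+\eps\varphi_t)\varphi_t$ is uniformly continuous in $(t,\eps)\in[-1,1]\times[0,1]$. Lastly, testing \eqref{P} with $w^\pm$ shows that a sign-changing solution satisfies
\begin{equation}\label{test}
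R(w^+)=\lambda^+,\qquad R(w^-)=\lambda^- .
\end{equation}

The next lemma is well known, and it is the only place where \eqref{H} enters. The second half of its proof is the Picone argument of \cite{AH}, as in \cite{PG}.

\begin{lemma}\label{pos}
If $u\ge0$ is an eigenfunction with eigenvalue $\lambda$, then $u>0$ on $\Gamma\setminus V_D$ and $\lambda=\lambda_1$.
\end{lemma}

\begin{proof}
We have $\lambda=R(u)\ge\lambda_1\ge0$. On each edge $(|u'|^{p-2}u')'=-\lambda u^{p-1}\le0$, so $u$ is concave and $C^1$ on the closed edge, and the Kirchhoff conditions hold classically. Suppose that $u(x)=0$ with $x\notin V_D$. If $x$ is interior to an edge, regard it as a vertex of degree two. The outgoing derivatives at $x$ are nonnegative, so they all vanish by the Kirchhoff condition. By concavity, $u=0$ near $x$. Hence the zero set of $u$ is open and closed in $\Gamma\setminus V_D$, and it is empty by \eqref{H}.

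For $\eps>0$ put $q=\phi_1/(u+\eps)$ and $\psi=q^{p-1}\phi_1\in X$. Young's inequality gives
\[
|u'|^{p-2}u'\psi'=p\,q^{p-1}|u'|^{p-2}u'\phi_1'-(p-1)q^p|u'|^p\le|\phi_1'|^p .
\]
Testing the equation with $\psi$, we get $\lambda\int_\Gamma\bigl(\frac{u}{u+\eps}\bigr)^{p-1}\phi_1^p\,dx\le\lambda_1$. Letting $\eps\to0$ yields $\lambda\le\lambda_1$.
\end{proof}

\section{Construction of the first nontrivial curve}\label{S3}

\subsection{The minimum value}

Fix $b\ge0$. Call the pairs $(u,v)$ in \eqref{c} \emph{admissible}, and call those attaining $c(b)$ \emph{optimal}. Clearly $0\le c(b)<\infty$. Optimal pairs exist. Indeed, a minimizing sequence with $u_n,v_n\in\mathcal S$ is bounded in $X\times X$, so a subsequence converges weakly and uniformly. Its limit is admissible, and it is optimal by weak lower semicontinuity.

\begin{lemma}\label{cross}
Let $\omega\ge0$ and $Q=Q_{b,\omega}$. If $\gamma:[-1,1]\to X$ is continuous and
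\begin{equation}\label{crosshyp}
\max_tQ(\gamma(t))<-(b+\omega)\bigl(\|\gamma(-1)^+\|_p^p+\|\gamma(1)^-\|_p^p\bigr),
\end{equation}
then $c(b)<\omega$.
\end{lemma}

\begin{proof}
The sets
\[
A_+=\{t:Q(\gamma(t)^+)<0\},\qquad A_-=\{t:Q(-\gamma(t)^-)<0\}
\]
are open in $[-1,1]$. They cover it, since $Q(\gamma^+)+Q(-\gamma^-)=Q(\gamma)<0$. By \eqref{crosshyp},
\[
Q(\gamma(-1)^+)\ge-(b+\omega)\|\gamma(-1)^+\|_p^p>Q(\gamma(-1)),
\]
so $-1\in A_-$. In the same way $1\in A_+$. As $[-1,1]$ is connected, some $t$ lies in both sets. Then $(\gamma(t)^+,\gamma(t)^-)$ is admissible, with $R(\gamma(t)^+)-b<\omega$ and $R(\gamma(t)^-)<\omega$.
\end{proof}

\begin{prop}\label{solution}
Let $(u,v)$ be optimal. Then there is $t\in(-1,1)$ such that
\[
w_t=(1+t)u-(1-t)v
\]
solves \eqref{P} at $(b+c(b),c(b))$. Consequently,
\begin{equation}\label{equal}
R(u)-b=R(v)=c(b).
\end{equation}
\end{prop}

\begin{proof}
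Let $Q=Q_{b,c(b)}$. Optimality gives $Q(u)\le0$ and $Q(-v)\le0$. By \eqref{split}, for $t\in[-1,1]$,
\[
Q(w_t)\le0,\qquad Q'(w_t)=(1+t)^{p-1}Q'(u)+(1-t)^{p-1}Q'(-v).
\]
Each of $u,v$ vanishes where the other is positive, so the linear forms $Q'(u)$ and $Q'(-v)$ are nonzero by Lemma~\ref{pos}.

Suppose that $Q'(w_t)\ne0$ for all $t\in(-1,1)$. Then neither form is a negative multiple of the other, so they are linearly independent or positively proportional. In both cases there is $\varphi\in X$ with $Q'(u)\varphi\le-1$ and $Q'(-v)\varphi\le-1$. Hence $Q'(w_t)\varphi\le-1$ on $[-1,1]$. Put $\gamma(t)=w_t+\eps\varphi$. By \eqref{taylor},
\[
\max_tQ(\gamma(t))\le-\eps+o(\eps).
\]
On the other hand $\gamma(-1)^+\le\eps|\varphi|$ and $\gamma(1)^-\le\eps|\varphi|$, so the right-hand side of \eqref{crosshyp} is $O(\eps^p)$. Since $p>1$, Lemma~\ref{cross} applies for small $\eps>0$ and gives $c(b)<c(b)$, which is absurd. Thus some $w_t$ with $|t|<1$ is a solution, and \eqref{equal} follows from \eqref{test}.
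\end{proof}

\subsection{The minimax value and minimality of $\mathfrak C$}

To compare $c$ with $\alpha$ we join a nonnegative function to $\phi_1$ by an explicit path, as Brasco and Franzina do in \cite{BF}. They use a convexity property of the energy; we use a pointwise maximum.

\begin{prop}\label{same}
For every $b\ge0$ we have $\alpha(b)=c(b)$.
\end{prop}

\begin{proof}
Let $Q=Q_{b,c(b)}$, so that $Q=I_b-c(b)$ on $\mathcal S$. If $Q<0$ along some $P\in\mathbb P$, then \eqref{crosshyp} holds for $\gamma=P$, its right-hand side being zero. This would give $c(b)<c(b)$. Hence $\alpha(b)\ge c(b)$.

Conversely, let $z\in X\setminus\{0\}$ be nonnegative and put
\[
z_t=\max\{(1-t)z,\ t\phi_1\},\qquad 0\le t\le1 .
\]
This is a continuous path of nonzero nonnegative functions from $z$ to $\phi_1$. The functional $D(y)=\int_\Gamma(|y'|^p-\lambda_1|y|^p)\,dx$ is nonnegative on $X$ and vanishes at $t\phi_1$. It also satisfies
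\[
D(\max\{y_1,y_2\})+D(\min\{y_1,y_2\})=D(y_1)+D(y_2).
\]
Therefore $D(z_t)\le(1-t)^pD(z)$. Since $\|z_t\|_p\ge(1-t)\|z\|_p$ and $R=\lambda_1+D/\|\cdot\|_p^p$, we obtain $R(z_t)\le R(z)$.

Now let $(u,v)$ be optimal. Go from $-\phi_1$ to $-v$ along the reversed path $-v_t$, from $-v$ to $u$ along the segment, and from $u$ to $\phi_1$ along $u_t$. This path avoids $0$. On it $Q\le0$, by the inequality just proved and by \eqref{split}. After normalization in $L^p$ it belongs to $\mathbb P$, whence $\alpha(b)\le c(b)$.
\end{proof}

\textbf{Proof of Theorem~\ref{T1}\textit{(i)}.}
By Propositions~\ref{solution} and~\ref{same}, $(b+\alpha(b),\alpha(b))\in\Sigma$. If $(u,v)$ is optimal, then $v$ is not an eigenfunction, by Lemma~\ref{pos}, so $\alpha(b)=R(v)>\lambda_1$.

Let $(b+\omega,\omega)$ be a nontrivial point of $\Sigma$, with a solution $w\ne0$. By Lemma~\ref{pos}, $w$ changes sign. The pair $(w^+,w^-)$ is then admissible, and \eqref{test} gives $R(w^+)-b=R(w^-)=\omega$. Thus $\omega\ge c(b)=\alpha(b)$. For $b=0$ this says that $\alpha(0)$ is the least eigenvalue above $\lambda_1$. \qed

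\section{Properties of the first nontrivial curve}\label{S4}

\begin{prop}\label{mono}
If $0\le b<b'$, then $0<\alpha(b)-\alpha(b')<b'-b$.
\end{prop}

\begin{proof}
Let $a,a'\ge0$ be distinct, and let $(u,v)$ be optimal for $a$. By \eqref{equal}, $R(u)-R(v)=a\ne a'$, so this pair is not optimal for $a'$. Hence
\[
\alpha(a')<\max\{R(u)-a',R(v)\}=\alpha(a)+\max\{a-a',0\}.
\]
Apply this to $(a,a')=(b,b')$ and to $(a,a')=(b',b)$.
\end{proof}

This proves Theorem~\ref{T1}\textit{(ii)}. A Lipschitz parametrization of $\mathfrak C$ is $s\mapsto(s^++\alpha(|s|),\,s^-+\alpha(|s|))$, $s\in\R$.

\begin{prop}\label{limit}
For every $b\ge0$ we have $\alpha(b)>\Lambda$, and $\alpha(b)\to\Lambda$ as $b\to\infty$.
\end{prop}

\begin{proof}
In an admissible pair $(u,v)$ the function $v$ has a zero, so $\alpha\ge\Lambda$. The inequality is strict because $\alpha$ is strictly decreasing.

Let $z\in X\setminus\{0\}$ have a zero. We may assume that $z\ge0$, since $R(|z|)=R(z)$. For $0<\delta<\max z$ put $v=(z-\delta)^+$. The open set $\{z<\delta\}$ is nonempty, so it contains the support of a nonnegative $u\in X\setminus\{0\}$. The pair $(u,v)$ is admissible, and for $b\ge R(u)$ it gives
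\[
\alpha(b)\le R(v)\le\frac{\|z'\|_p^p}{\|(z-\delta)^+\|_p^p}.
\]
Let $b\to\infty$ and then $\delta\to0$. We get $\lim_{b\to\infty}\alpha(b)\le R(z)$, and it remains to take the infimum over $z$.
\end{proof}

\section{Neumann--Kirchhoff vertex conditions}\label{S5}

Everything so far applies to $V_D=\emptyset$. By Theorem~\ref{T1}\textit{(i)}, the symmetry of $\Sigma$ and Proposition~\ref{limit}, each nontrivial point of $\Sigma$ satisfies
\[
\min\{\lambda^+,\lambda^-\}\ge\alpha(|\lambda^+-\lambda^-|)>\Lambda .
\]
No larger number can replace $\Lambda$, because $(b+\alpha(b),\alpha(b))$ is nontrivial and $\alpha(b)\to\Lambda$. The proof of Theorem~\ref{T1} is complete. \qed

We add that having a zero is preserved by uniform convergence, so the infimum \eqref{Lambda} is attained. A minimizer is not constant. Hence, for $V_D=\emptyset$, the number $\Lambda$ is positive, and it is the minimum over $x\in\Gamma$ of the first eigenvalue with a Dirichlet condition at $x$.

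\section{Differentiability of the first curve}\label{S6}

We first recall the usual $(S_+)$ argument.

\begin{lemma}\label{compact}
Let $(w_n)$ be bounded in $X$ and $(g_n)$ bounded in $L^1(\Gamma)$. Suppose that
\[
\int_\Gamma|w_n'|^{p-2}w_n'\varphi'\,dx=\int_\Gamma g_n\varphi\,dx+o(1)\|\varphi\|\qquad\text{uniformly in }\varphi\in X .
\]
Then a subsequence of $(w_n)$ converges in $X$.
\end{lemma}

\begin{proof}
Along a subsequence, $w_n\to w$ weakly and uniformly. By convexity and the choice $\varphi=w_n-w$,
\[
\|w_n'\|_p^p-\|w'\|_p^p\le p\int_\Gamma|w_n'|^{p-2}w_n'(w_n'-w')\,dx\to0 .
\]
Since $L^p$ is uniformly convex, $w_n'\to w'$ in $L^p(\Gamma)$.
\end{proof}

Let $b_n\to b$ and $w_n\in K_{b_n}$. Then $\|w_n'\|_p^p\le b_n+\alpha(b_n)$. By Lemma~\ref{compact} and the continuity of $\alpha$, a subsequence converges to an element of $K_b$. So $K_b$ is compact, and
\begin{equation}\label{semi}
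\liminf_{s\to b}m_s\ge m_b,\qquad\limsup_{s\to b}M_s\le M_b .
\end{equation}
By Theorem~\ref{T1}\textit{(i)} and Lemma~\ref{pos}, $K_b$ is nonempty and its elements change sign. Therefore $0<m_b\le M_b<1$.

\begin{prop}\label{upper}
Let $b\ge0$ and $w\in K_b$. Then, as $h\to0$ with $b+h\ge0$,
\[
\alpha(b+h)\le\alpha(b)-h\,\mu(w)+o(|h|).
\]
\end{prop}

\begin{proof}
Let $Q=Q_{b,\alpha(b)}$. Fix $\eta>0$ and $\sigma\in\{1,-1\}$, with $\sigma=1$ if $b=0$. For small $\eps>0$ the numbers
\[
b_\eps=b+\sigma\eps,\qquad\omega_\eps=\alpha(b)-\sigma\eps\mu(w)+\eta\eps
\]
are positive, and
\[
Q_{b_\eps,\omega_\eps}=Q-\eps H,\qquad H(z)=\sigma\|z^+\|_p^p+(\eta-\sigma\mu(w))\|z\|_p^p .
\]
Note that $H(w)=\eta>0$.

Put $w_t=(1+t)w^+-(1-t)w^-$ for $t\in[-1,1]$. Since $Q'(w^+)+Q'(-w^-)=Q'(w)=0$, \eqref{split} and \eqref{test} give
\[
Q(w_t)=0,\qquad Q'(w_t)=k(t)\,Q'(w^+),\qquad k(t)=(1+t)^{p-1}-(1-t)^{p-1}.
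\]
By Lemma~\ref{pos}, $Q'(w^+)\ne0$, so we can choose $\varphi\in X$ with $Q'(w^+)\varphi=1$. Now $tk(t)>0$ for $t\ne0$, and $H(w_t)>0$ near $t=0$. By compactness there are $N,\delta>0$ such that $Ntk(t)+H(w_t)\ge\delta$ on $[-1,1]$. For $\gamma(t)=w_t-\eps Nt\varphi$, \eqref{taylor} and the continuity of $H$ give, uniformly in $t$,
\[
Q_{b_\eps,\omega_\eps}(\gamma(t))=-\eps\bigl(Ntk(t)+H(w_t)\bigr)+o(\eps)\le-\delta\eps+o(\eps).
\]
Both $\gamma(-1)^+$ and $\gamma(1)^-$ are at most $\eps N|\varphi|$, so the right-hand side of \eqref{crosshyp} is again $O(\eps^p)$. Lemma~\ref{cross} gives $\alpha(b_\eps)<\omega_\eps$ for all small $\eps$. As $\eta$ is arbitrary, the claim follows.
\end{proof}

The opposite inequality comes from integration, as in the envelope theorems of \cite{Dan,MS}.

\textbf{Proof of Theorem~\ref{T2}.}
If $\alpha$ is differentiable at $s>0$, Proposition~\ref{upper} with both signs of $h$ shows that $\alpha'(s)=-\mu(w)$ for every $w\in K_s$. Since $\alpha$ is Lipschitz, $-\alpha'(s)=m_s=M_s$ for a.e.\ $s$. By \eqref{semi}, as $h\to0^+$,
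\begin{align*}
\alpha(b+h)-\alpha(b)&=-\int_b^{b+h}M_s\,ds\ge-hM_b-o(h),\\
\alpha(b-h)-\alpha(b)&=\int_{b-h}^{b}m_s\,ds\ge hm_b-o(h)\qquad(b>0).
\end{align*}
The matching upper bounds are Proposition~\ref{upper}, applied to a maximizer and to a minimizer of $\mu$ on $K_b$. This proves \textit{(i)}.

We have $G(b+\alpha(b))=\alpha(b)$ and $G(\alpha(b))=b+\alpha(b)$. The difference quotients of $G$ to the right and to the left of $\lambda_2$ are therefore
\[
\frac{\alpha(b)-\lambda_2}{b+\alpha(b)-\lambda_2}\qquad\text{and}\qquad\frac{b+\alpha(b)-\lambda_2}{\alpha(b)-\lambda_2}.
\]
By \textit{(i)}, they tend to $-M_0/(1-M_0)$ and $-(1-M_0)/M_0$ as $b\to0^+$. These limits agree exactly when $M_0=\frac12$. Finally, $K_0=-K_0$ and $\mu(-w)=1-\mu(w)$ on $\mathcal S$. Hence $M_0\ge\frac12$, with equality if and only if $\mu=\frac12$ on all of $K_0$. \qed

\section{Nonresonance in a half-strip}\label{S7}

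Here $V_D=\emptyset$. As in \cite{CFG,PG}, we seek a critical point of the $C^1$ functional
\[
\mathcal E(w)=\frac1p\int_\Gamma|w'|^p\,dx-\int_\Gamma F(x,w)\,dx .
\]
For this purpose only, we use the classical mountain pass principle \cite[Theorem~2.9]{Wi} in the following form. Let $d$ be the infimum of $\max\mathcal E$ over all paths in $X$ between two given points. If $d$ exceeds the values of $\mathcal E$ at both points, then there is a sequence $(w_n)$ with $\mathcal E(w_n)\to d$ and $\mathcal E'(w_n)\to0$.

\textbf{Proof of Theorem~\ref{T3}.}
Fix $b>\|\Pi_+\|_\infty+\|\Theta_+\|_\infty$ and, by Proposition~\ref{limit}, $\omega\in(\Lambda,\alpha(b))$. Let $Q=Q_{b,\omega}$. The hypotheses give a constant $C$ with
\begin{equation}\label{growth}
|f(x,s)|\le C(1+|s|^{p-1}),\qquad \max\{sf(x,s),\,pF(x,s)\}\le(b+\omega)(s^+)^p+\omega(s^-)^p+C .
\end{equation}
We also note that
\begin{equation}\label{down}
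\text{if $\rho_n\to\infty$ and $y_n/\rho_n$ tends in $X$ to a constant $a\ne0$, then }\mathcal E(y_n)\to-\infty .
\end{equation}
Indeed, $y_n\to\pm\infty$ uniformly, according to the sign of $a$, and so $\limsup p\,\mathcal E(y_n)/\rho_n^p\le-|a|^p\int_\Gamma\theta_\pm\,dx<0$.

Since $\omega<c(b)$, Lemma~\ref{cross} shows that $\max Q\ge0$ on every path between the constants $-\rho$ and $\rho$, where $\rho>0$. By \eqref{growth}, $p\,\mathcal E\ge Q-C|\Gamma|$, where $|\Gamma|$ is the total length. By \eqref{down}, $p\,\mathcal E(\pm\rho)<-C|\Gamma|$ for large $\rho$. The mountain pass principle thus provides $(w_n)$ with $\mathcal E(w_n)$ bounded and $\mathcal E'(w_n)\to0$. If $(w_n)$ is bounded, Lemma~\ref{compact} gives a subsequence converging to a solution.

Suppose instead that $\rho_n=\|w_n\|\to\infty$ along a subsequence. Put $z_n=w_n/\rho_n$ and $g_n=f(\cdot,w_n)/\rho_n^{p-1}$. Then $(g_n)$ is bounded in $L^\infty(\Gamma)$ and
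\begin{equation}\label{zn}
\int_\Gamma|z_n'|^{p-2}z_n'\varphi'\,dx=\int_\Gamma g_n\varphi\,dx+o(1)\|\varphi\| .
\end{equation}
By Lemma~\ref{compact} we may assume that $z_n\to z$ in $X$, with $\|z\|=1$. Taking $\varphi=z_n^+$ and $\varphi=-z_n^-$ and using \eqref{growth}, we find $Q(z^+)\le0$ and $Q(-z^-)\le0$. As $\omega<c(b)$, the pair $(z^+,z^-)$ cannot be admissible, so $z$ does not change sign.

Assume that $z\ge0$; the case $z\le0$ is symmetric and uses $\pi_-\ge0$. Since $\pi_+\ge0$, for each $\delta>0$ there is $C_\delta$ with
\[
f(x,s)\ge-\delta(s^+)^{p-1}-C(s^-)^{p-1}-C_\delta .
\]
As $z_n^-\to0$ uniformly, it follows that $g_n^-\to0$ in $L^\infty(\Gamma)$. The choice $\varphi=1$ in \eqref{zn} gives $\int_\Gamma g_n\,dx\to0$, so $g_n\to0$ in $L^1(\Gamma)$. The choice $\varphi=z_n$ then gives $z'=0$. Thus $z$ is a nonzero constant, and \eqref{down} contradicts the boundedness of $\mathcal E(w_n)$. \qed

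\end{document}
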